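# High-energy QCD evolution at two loops from a gauge-invariant probability weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Slavnov-Taylor identity of the Color Glass Condensate (CGC) shows that a step of quantum evolution respects gauge invariance and the classical field equation. It does not show that the evolved weight function is a probability distribution. We construct such a distribution at next-to-leading order (NLO), for any number of colors and massless flavors, from an explicit Langevin equation with a short memory in rapidity. The equation is exactly gauge covariant. On any finite transverse lattice we prove that it reproduces the complete NLO JIMWLK hierarchy, including the terms with three functional derivatives, up to $O(\alpha_s^3)$ and an exponentially decaying transient. We also prove that the transient cannot be removed, and that no Markov evolution of the Wilson lines has this accuracy.

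## 1. Introduction

In the CGC, gluons with longitudinal momentum above a scale $\Lambda$ are represented by a classical field, whose random sources are distributed with a weight $W_\Lambda$ [1]. Quadri [2], reporting on work with Binosi and Triantafyllopoulos [3], used the Slavnov-Taylor (ST) identity to study the step $\Lambda\to b\Lambda$. The effective action was found to be gauge invariant, and the classical equation of motion to be undeformed, at any loop order. The conclusion was that the step can be absorbed in a new weight $W_{b\Lambda}$.

A classical description also requires $W_{b\Lambda}\ge 0$, and the ST identity says nothing about this. At one loop positivity follows from the Langevin form of the JIMWLK equation [4,5], which remains the basis of numerical work [6]. The two-loop Hamiltonian [7–10], however, is of third order in derivatives, and such operators do not generate positive evolutions [11].

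Stochastic formulations beyond one loop have been partial. They cover the running coupling [5], where the usual prescriptions conflict with positivity [12], and the leading collinear logarithms, through an equation that is non-local in rapidity [13]. The forward NLO BFKL equation in the symmetric scheme has been shown to admit no probability law [14]. A stochastic form of the full NLO evolution was named as a goal in [9], and to our knowledge none has been given.

The main results of this paper are the following, with $\tau=\ln(1/b)$.

1. The Langevin equation (13) defines a positive, normalized and exactly gauge-covariant $W_{b\Lambda}$ at finite coupling.
2. This weight obeys the full NLO hierarchy with remainder $O(\alpha_s^3+\alpha_s^2e^{-\tau})$. It therefore resums all terms $(\alpha_s\tau)^n$ and $\alpha_s(\alpha_s\tau)^n$.
3. No family of probability weights can obey the hierarchy with remainder $o(\alpha_s^2)$ from $\tau=0$ onwards, for all initial conditions.

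We take the published two-loop Hamiltonian as input. The two-sided form of the update is that of [5], and the averaging method belongs to the standard theory of rapidly varying noise [15]. The new ingredient is one memory term, bilinear in the leading-order noise, which generates all the cubic and two-gluon kernels.

## 2. Classical Fields and Two-Loop Hamiltonian

### 2.1 Notation

Let $U_x\in SU(N)$ be the Wilson line along $x^-$ of the classical field $\alpha=A^+$, and $S_x$ its adjoint representation. The matrices $e_a=it^a$ are orthonormal for $\langle u,v\rangle=-2\,{\rm tr}\,uv$. We write $L_x[u]$ and $R_x[u]$ for the derivatives along $U_x\to e^{su}U_x$ and $U_x\to U_xe^{su}$, and $L^a=L[e_a]=iJ_L^a$, $R^a=R[e_a]=iJ^a_R$. At a given point

$$[L[u],L[v]]=-L[[u,v]],\qquad [R[u],R[v]]=R[[u,v]],\qquad [L,R]=0 .$$

Residual gauge transformations act as $U_x\to g_LU_xg_R^\dagger$. Invariant functions are called singlets. Colons mean that Wilson lines stand to the left and derivatives are totally symmetrized.

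We set $X=x-z$, $X'=x-z'$, $Y=y-z$, $Y'=y-z'$, $Z=z-z'$ and $K^i_{xz}=X^i/X^2$. The labels $A=(z,i,u)$ and $B=(z',j,v)$ collect a position, a polarization and a basis element, and are summed when repeated. With $\tilde u=U_z^\dagger uU_z$ and $\tilde v=U_{z'}^\dagger vU_{z'}$, define

$$G_A[\phi]=\sum_x\phi^i_{xz}\big(L_x[u]-R_x[\tilde u]\big),\qquad T_{AB}[\phi]=\sum_x\phi^{ij}_{xzz'}\big(L_x[[u,v]]-R_x[[\tilde u,\tilde v]]\big),\tag{1}$$

and $G_A\equiv G_A[K]$. We also need the following operators, each symmetrized in $x\leftrightarrow y$:

$$\begin{aligned}
O_1&=L^a_xL^a_y+R^a_xR^a_y-2S_z^{ab}L^a_xR^b_y,\\
O_2&=N(L^a_xL^a_y+R^a_xR^a_y)-2f^{abc}f^{def}S_z^{be}S_{z'}^{cf}L^a_xR^d_y,\\
O_F&=L^a_xL^a_y+R^a_xR^a_y-4\,{\rm Re\,tr}(U_z^\dagger t^aU_{z'}t^b)L^a_xR^b_y .
\end{aligned}\tag{2}$$

Summed over colors, $:\!G[\phi]G[\psi]\!:$ and $:\!T[\phi]T[\psi]\!:$ equal $\sum_{xy}\phi_x\cdot\psi_y$ times $O_1$ and $O_2$ respectively. The dot contracts polarization indices.

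The kernels of $O_2$ and $O_F$ may be symmetrized in $z\leftrightarrow z'$. A kernel independent of $x$ or of $y$ annihilates singlets. We write $\simeq$ for equality up to such terms and symmetrizations.

Finally, let $\ell_x=\ln(X^2/X'^2)$ and

$$\begin{aligned}
E^{ij}_x&=\frac{\delta^{ij}}{2Z^2}-K^i_{zz'}K^j_{xz'}+K^i_{xz}K^j_{zz'}-K^i_{xz}K^j_{xz'},\\
D^{ij}_x&=-K^i_{zz'}K^j_{xz'}-K^i_{xz}K^j_{zz'} .
\end{aligned}\tag{3}$$

Under $(z,i)\leftrightarrow(z',j)$, $E$ is even, while $D$ and $\ell$ are odd.

### 2.2 The Hamiltonian

With $\kappa=\alpha_s/\pi^2$, the hierarchy for singlets is $\partial_\tau\langle f\rangle=\langle(\kappa\mathcal L_1+\kappa^2\mathcal L_2)f\rangle$, where $\mathcal L_1=\frac12:\!G_AG_A\!:$. Eqs. (2.10)–(2.17) of [8] can be arranged as

$$\mathcal L_2=-\tfrac12:\!G_AG_BT_{AB}[\ell E]\!:+\sum_{xy}\Big[\int_zk_1O_1+\int_{zz'}(k_2O_2+k_FO_F)\Big],\tag{4}$$

$$\kappa^2k_2=-\tfrac12K_{JSSJ},\qquad \kappa^2k_F=-\tfrac12K_{q\bar q},\qquad \kappa^2k_1=K_{JSJ}+\tfrac12\int_{z'}(NK_{JSSJ}+K_{q\bar q}).$$

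The factorized form of the cubic term is that of Eq. (18) of [7]; see also [10]. Expanding it gives three kinds of terms:

- Terms with two Wilson lines have the kernel $K_{JJSSJ}(w;x,y)=-\frac i2\kappa^2K^i_{xz}K^j_{yz'}\ell_wE^{ij}_w$.
- Terms with one Wilson line have the kernel $\int_{z'}[K_{JJSSJ}(y;w,x)-K_{JJSSJ}(x;w,y)]$. This is $K_{JJSJ}$, by Eq. (2.17) of [8].
- The virtual term has a totally antisymmetric kernel. Its sign is that of Eq. (18) of [7] and Eq. (3.22) of [8]. Eq. (2.10) of [8] is printed with the opposite sign.

The symmetries of these kernels make the operator ordering of [8] equal to ours.

For the other kernels, treat transverse vectors as complex numbers and put $\zeta_x=X/X'$ and $\zeta_x/\zeta_y=e^{\sigma+i\varphi}$. Even powers such as $Z^4$ still denote powers of the modulus. Then $\ell_x-\ell_y=2\sigma$ and $(x-y)^2Z^2=2|XX'YY'|(\cosh\sigma-\cos\varphi)$. Substituting in [8] gives

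$$K_{JSSJ}=-\frac{\kappa^2h_G}{16Z^4}+\tilde K,\qquad K_{q\bar q}=\frac{\kappa^2n_fh_F}{16Z^4},$$

$$h_G=4-4\sigma\coth\sigma\cos2\varphi+8\sigma\sinh\sigma\cos\varphi,\qquad h_F=4-\frac{4\sigma\cos\varphi}{\sinh\sigma},$$

$$\tilde K=\frac{\kappa^2}4\,\ell_xE_x^{ij}\big(K^i_{xz}K^j_{yz'}-K^i_{yz}K^j_{xz'}\big)+(x\leftrightarrow y),$$

$$K_{JSJ}=-\frac{\pi\kappa^2}{16}\mathcal K\Big[\beta\ln\mu^2(x-y)^2-\beta\frac{X^2-Y^2}{(x-y)^2}\ln\frac{X^2}{Y^2}+\Big(\frac{67}9-\frac{\pi^2}3\Big)N-\frac{10}9n_f\Big]-\frac N2\int_{z'}\tilde K .$$

Here $\mathcal K=(x-y)^2/(X^2Y^2)$ and $\beta=\frac{11}3N-\frac23n_f$. We restrict $|Z|>\epsilon$. The logarithms of $\epsilon$ cancel between the terms of (4).

### 2.3 Reduced kernels

Use components $a_\pm=a^1\mp ia^2$, so that $(K_{xz})_+=1/X$. From (3),

$$E_{++}=0,\qquad E_{+-}=\frac{\bar\zeta_x/\zeta_x}{Z^2},\qquad D_{+-}=\frac{\bar\zeta_x-1/\zeta_x}{Z^2}.$$

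Also $(K_{xz})_+(K_{yz'})_-=(1/\zeta_x-1)(1-\bar\zeta_y)/Z^2$. For any real tensor $M$ one has $E\cdot M=\frac12{\rm Re}(\bar E_{+-}M_{+-})$. Hence

$$E_x\cdot E_y=\frac{\cos2\varphi}{2Z^4},\qquad E_x^{ij}\big(K^i_{xz}K^j_{yz'}-K^i_{yz}K^j_{xz'}\big)=E_x\cdot(D_y-D_x)+\frac{\sinh\sigma\cos\varphi}{Z^4}.\tag{5}$$

The last term of (5), inserted in $\tilde K$, cancels the last term of $h_G$. Therefore

$$k_2\simeq-\frac{\sigma\coth\sigma\cos2\varphi}{8Z^4}-\frac14\ell_yE_y\cdot D_x,\qquad k_F\simeq\frac{n_f}{8Z^4}\frac{\sigma\cos\varphi}{\sinh\sigma}.\tag{6}$$

In $k_1$ the terms with $\tilde K$ cancel. The integrals of $h_G$ and $h_F$ are computed in the Appendix. They remove $\ln(x-y)^2$ and leave, up to terms that vanish with $\epsilon$,

$$k_1=-\frac\pi{16}\Big\{\mathcal K\Big[\beta\ln\frac{\mu^2X^2Y^2}{\epsilon^2}+c\Big]+\beta\Big(\frac1{X^2}-\frac1{Y^2}\Big)\ln\frac{X^2}{Y^2}\Big\},$$

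where $c=(\frac{134}9-\frac{2\pi^2}3)N-\frac{23}9n_f$. Insert $\mathcal K=X^{-2}+Y^{-2}-2K_{xz}\cdot K_{yz}$. The terms $X^{-2}\ln Y^2$ and $Y^{-2}\ln X^2$ cancel, so

$$k_1\simeq\gamma(Y)\,K_{xz}\cdot K_{yz},\qquad \gamma(Y)=\frac\pi8\Big[\beta\ln\frac{\mu^2Y^4}{\epsilon^2}+c\Big].\tag{7}$$

The separation of this logarithm into running-coupling and DGLAP parts is discussed in [16].

From now on all points lie on a finite lattice of unit spacing, and integrals become sums. The operator $\mathcal L_2$ is (4) with the kernels (6) and (7). Their values when $x$, $y$ or $w$ coincides with $z$ or $z'$ concern a set of measure zero in the continuum and are a matter of convention. In Section 4 we use the finite values produced by the Langevin equation. Section 6 holds for any choice.

## 3. Langevin Equation

Let $n(s)=1/(1+e^s)$. The memory kernel and its integral are

$$p^{ij}_{xzz'}(s)=E^{ij}_x\,n(s+\ell_x)-\frac{\delta^{ij}}{2Z^2}n(s),\qquad \bar p^{ij}=\int_0^\infty p^{ij}ds=E^{ij}_x\ln(1+e^{-\ell_x})-\frac{\delta^{ij}\ln2}{2Z^2}.\tag{8}$$

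The factor $n(s+\ell_x)=X'^2/(X'^2+e^sX^2)$ compares the lifetimes of two gluons separated by a rapidity $s$. The correction to single emission is

$$V^i_{xz}=\gamma(X)K^i_{xz}-N\sum_{z'}\Big(K^j_{zz'}-\tfrac12K^j_{xz'}\Big)\bar p^{ij}_{xzz'} .\tag{9}$$

For the quarks we define a manifestly positive semidefinite kernel,

$$Q_{zz'}(x,y)=\frac{n_f}{2Z^4}\int_{-\infty}^\infty ds\,{\rm Re}\,\psi_x\bar\psi_y,\qquad \psi_x=e^{s/2}\Big[\frac{\zeta_x}{1+e^s|\zeta_x|^2}-\frac1{1+e^s}\Big].\tag{10}$$

We set $K_{xx}=V_{xx}=0$, and $p=\psi_x=0$ when $|Z|\le\epsilon$ or $x\in\{z,z'\}$. Performing the integral in (10) gives

$$\tfrac14Q\simeq k_F .\tag{11}$$

There are two noises. The gluon noise $\xi^i_z(\tau)$ is a standard Brownian motion in the Lie algebra, independent for different $(z,i)$. The quark noise $\eta_{xzz'}(\tau)$ is a complex $N\times N$ matrix. The real and imaginary parts of its entries are Brownian motions with covariance $Q_{zz'}(x,y)\,d\tau$ in $x,y$. They are independent of each other, of $\xi$, and for different ordered pairs $(z,z')$. Define

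$$\begin{aligned}
d\Theta_x[\xi,\eta]={}&\sum_z\big(\kappa^{1/2}K^i_{xz}+\kappa^{3/2}V^i_{xz}\big)d\xi^i_z\\
&+\kappa\sum_{zz'}\Big[d\xi^i_z(\tau),\int_0^\tau p^{ij}_{xzz'}(\tau-\tau')\,d\xi^j_{z'}(\tau')\Big]+\kappa\sum_{zz'}e_a\,{\rm Re\,tr}(t^ad\eta_{xzz'}).
\end{aligned}\tag{12}$$

The evolution is

$$\boxed{\;U_x(\tau+d\tau)=e^{d\Theta_x[\xi,\eta]}\;U_x(\tau)\;e^{-d\Theta_x[\tilde\xi,\tilde\eta]},\qquad d\tilde\xi_z=U_z^\dagger d\xi_zU_z,\quad d\tilde\eta_{xzz'}=U_z^\dagger d\eta_{xzz'}U_{z'}\;}\tag{13}$$

in the Itô sense, with the exponentials expanded to second order [17]. The initial configuration is drawn from $W_\Lambda$, independently of the noises.

After an integration by parts in $\tau'$, the memory integrals are Lipschitz functionals of the paths $\xi$ and $\tilde\xi$. The system for $(U,\xi,\tilde\xi)$ thus has locally Lipschitz coefficients and a unique solution. The solution stays on the compact group, and $\tilde\xi$ is again a Brownian motion by Lévy's criterion, so there is no explosion.

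We define $W_{b\Lambda}$ as the law of $U(\tau)$ at $\tau=\ln(1/b)$. It is positive and normalized by construction.

## 4. Evolution Equation for the Weight

We prove the following. There is a constant $C$, depending only on the lattice, $\epsilon$, $\mu$, $N$ and $n_f$, such that

$$\boxed{\;\big|\partial_\tau\langle f\rangle_\tau-\langle(\kappa\mathcal L_1+\kappa^2\mathcal L_2)f\rangle_\tau\big|\le C\|f\|_{C^6}\big(\kappa^3+\kappa^2e^{-\tau}\big)\;}\tag{14}$$

for every smooth singlet $f$, every initial weight, all $\tau\ge0$ and $0<\kappa\le1$.

### 4.1 Gauge invariance

Transform $(U,\xi,\eta)\to(g_LUg_R^\dagger,\;g_L\xi g_L^\dagger,\;g_L\eta g_L^\dagger)$. The rotated noises $\tilde\xi$ and $\tilde\eta$ are then conjugated by $g_R$. Since (12) is equivariant under conjugation, solutions of (13) map to solutions, and the law of the noises is unchanged.

The map $W_\Lambda\to W_{b\Lambda}$ therefore commutes with the residual gauge group. This holds exactly in $\kappa$, with all regulators in place.

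### 4.2 Averaging over the memory

By Itô's formula, $df=\Phi_Af\,d\xi_A+\mathcal A_\tau f\,d\tau$ plus a martingale driven by $\eta$, where

$$\Phi_A=\kappa^{1/2}G_A+\kappa M_A+\kappa^{3/2}G_A[V],\qquad \mathcal A_\tau=\tfrac12:\!\Phi_A\Phi_A\!:+\frac{\kappa^2}4\sum QO_F .\tag{15}$$

Here $M_A=\int_0^\tau T_{AB}[p(\tau-\tau')]\,d\xi_B(\tau')$, with $\tilde u$ taken at $\tau$ and $\tilde v$ at $\tau'$. It is a finite sum of smooth vector fields multiplied by end values $m_\tau$ of martingales

$$m_t=\int_0^tk(\tau-\tau')\,w_B(U(\tau'))\,d\xi_B(\tau'),\qquad 0\le t\le\tau .$$

In each of them $|k(s)|\le Ce^{-s}$, and $w_B$ is a constant or a matrix element of $S_{z'}$.

By the Burkholder inequality, every $L^q$ norm of $m_t$ is $O(e^{-(\tau-t)})$. The moments of $M_A$ are therefore bounded uniformly in $\tau$. For smooth $g$ this gives

$$\mathcal A_tg=\kappa\mathcal L_1g+O(\kappa^{3/2})\ \ \text{in }L^q,\qquad |\langle g\rangle_\tau-\langle g\rangle_t|\le C\kappa(\tau-t).\tag{16}$$

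Itô's product rule reads

$$\mathbb E[m_tg(U(t))]=\int_0^tdt'\;\mathbb E\big[k(\tau-t')\,w_B\Phi_Bg+m_{t'}\mathcal A_{t'}g\big].\tag{17}$$

It yields the first bound

$$\mathbb E[m_tg(U(t))]=O(\kappa^{1/2}e^{-(\tau-t)}).\tag{18}$$

Now apply (18) inside (17), both to the coefficients of $M_B$ in $\Phi_B$ and to $\mathbb E[m_{t'}\mathcal L_1g]$. The integrand becomes

$$\kappa^{1/2}k(\tau-t')\langle w_BG_Bg\rangle_{t'}+O(\kappa^{3/2}e^{-(\tau-t')}).$$

Use (16) to move the average to $\tau$, and extend the integral of $k$ to infinity:

$$\mathbb E[m_\tau g]=\kappa^{1/2}\Big(\int_0^\infty k\Big)\langle w_BG_Bg\rangle_\tau+O(\kappa^{3/2}+\kappa^{1/2}e^{-\tau}).\tag{19}$$

For two such martingales the product rule gives

$$\mathbb E[m_\tau m'_\tau g]=\int_0^\tau dt\;\mathbb E\big[kk'w_Bw'_Bg+(m_tk'w'_B+m'_tkw_B)\Phi_Bg+m_tm'_t\mathcal A_tg\big].$$

By (16) and (18), the second and third terms are $O(\kappa e^{-(\tau-t)})$. Thus

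$$\mathbb E[m_\tau m'_\tau g]=\Big(\int_0^\infty kk'\Big)\langle w_Bw'_Bg\rangle_\tau+O(\kappa+e^{-\tau}).\tag{20}$$

Expand $\partial_\tau\langle f\rangle=\mathbb E[\mathcal A_\tau f]$ in powers of $\kappa$. Apply (19) to the term $\kappa^{3/2}:\!G_AM_A\!:$ and (20) to $\frac12\kappa^2:\!M_AM_A\!:$. The term $\kappa^{5/2}:\!M_AG_A[V]\!:$ averages to $O(\kappa^3)$ by (18). At most six derivatives of $f$ occur in these estimates.

We obtain (14) with $\mathcal L_2$ replaced by

$$\mathcal L_2'=G_B:\!G_AT_{AB}[\bar p]\!:+\frac12\int_0^\infty ds:\!T_{AB}[p]T_{AB}[p]\!:+:\!G_AG_A[V]\!:+\frac14\sum QO_F .\tag{21}$$

Since $K_{z'z'}=0$, the field $G_B$ does not move $U_{z'}$, so it may stand to the left of $w_B$. It remains to show that $\mathcal L_2'=\mathcal L_2$ on singlets.

### 4.3 Color algebra

For vector fields with frozen coefficients,

$$a\,{\rm Sym}(bc)={\rm Sym}(abc)+\tfrac12{\rm Sym}\big([a,b]c+b[a,c]\big)+\text{double commutators}.$$

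The first term of (21) therefore splits into four pieces.

*(a) The symmetrized product* $:\!G_AG_BT_{AB}[\bar p]\!:$. The color bracket is odd under $A\leftrightarrow B$, so only the odd part of $\bar p$ survives. Since $\ln(1+e^{-\ell})-\ln(1+e^{\ell})=-\ell$, that part is $-\frac12\ell E$. This is the cubic term of (4).

*(b) Single commutators.* With frozen coefficients, $[G_B,G_A]=T_{AB}[K_{xz}K_{xz'}]$. Using $\sum_v[v,[u,v]]=Nu$, one also finds that $[G_B,T_{AB}[\bar p]]$, summed over $B$, is $-NG_A[\phi]$ with $\phi^i_{xz}=\sum_{z'}K^j_{xz'}\bar p^{ij}_x$. These two contribute

$$\tfrac12K^i_{xz}K^j_{xz'}\bar p^{ij}_y\,O_2-\tfrac N2K^i_{xz}K^j_{yz'}\bar p^{ij}_y\,O_1 .$$

*(c) Double commutators.* These need three $L$'s or three $R$'s. Their color factor is $f^{abc}[[e_a,e_b],e_c]=0$.

*(d) The action of $G_B$ on the coefficients.* After summing over $u$, only two terms depend on $U_z$:

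$$-K^i_{xz}\bar p^{ij}_y\big(R_x[\tilde u]L_y[[u,v]]+L_x[u]R_y[[\tilde u,\tilde v]]\big).$$

The variation is

$$G_B\tilde u=K^j_{zz'}\big(U_z^\dagger[u,v]U_z-[\tilde u,\tilde v]\big).$$

Use $f^{abc}f^{abd}=N\delta^{cd}$ and $\sum_uu\otimes[u,v]=-\sum_u[u,v]\otimes u$. Each of the two terms then produces the structure $(ffS_zS_{z'}-NS_z)LR$, once with $L_yR_x$ and once with $L_xR_y$. Their sum is

$$K^i_{xz}K^j_{zz'}\bar p^{ij}_y\,(NO_1-O_2).$$

Collecting the pieces, $\mathcal L'_2$ has the form (4) with $k'_F=Q/4$ and

$$k_1'=K^i_{xz}\Big[V^i_{yz}+N\sum_{z'}\big(K^j_{zz'}-\tfrac12K^j_{yz'}\big)\bar p^{ij}_y\Big],\tag{22}$$

$$k_2'=\tfrac12\int_0^\infty ds\;p_x\cdot p_y+\big(\tfrac12K^i_{xz}K^j_{xz'}-K^i_{xz}K^j_{zz'}\big)\bar p^{ij}_y .\tag{23}$$

### 4.4 Matching

By (9) and (7), $k_1'\simeq k_1$. By (11), $k'_F\simeq k_F$.

According to (3), the bracket in (23) equals $\frac12(D_x-E_x)$ plus a term independent of $x$. The subtraction in (8) likewise gives only terms independent of $x$ or of $y$. With $n_x=n(s+\ell_x)$,

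$$k_2'\simeq-\tfrac14E_x\cdot E_y\int_0^\infty ds\,\big[n_x(1-n_y)+n_y(1-n_x)\big]+\tfrac12D_x\cdot E_y\ln(1+e^{-\ell_y}).$$

Now symmetrize in $z\leftrightarrow z'$, which reverses $\ell$ and $D$. Since $n(-s)=1-n(s)$, the integral becomes one half of the integral over the whole line. That integral is

$$\int_{-\infty}^\infty ds\,\big[n_x(1-n_y)+n_y(1-n_x)\big]=2\sigma\coth\sigma .$$

In the second term the logarithm becomes $-\ell_y/2$. Using (5),

$$k_2'\simeq-\frac{\sigma\coth\sigma\cos2\varphi}{8Z^4}-\frac14\ell_yE_y\cdot D_x\simeq k_2 .$$

This completes the proof of (14).

## 5. Background Equation of Motion and Resummation

The solution of (13) is the initial Wilson line multiplied on each side by an ordered exponential of $d\Theta$. It is thus the Wilson line of a field $\alpha$ that has gained layers at both ends of its support in $x^-$. Any static $A^+=\alpha$ solves the classical equation with source $\chi=-\nabla^2_\perp\alpha$. The undeformed equation of motion of [2,3] is therefore realized configuration by configuration.

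The step need not satisfy $\alpha_s\ln(1/b)\ll1$. The solution of the hierarchy to next-to-leading logarithmic accuracy is $\langle f_{\kappa\tau}\rangle_0$, with

$$f_t=e^{t\mathcal L_1}f+\kappa\int_0^tdt'\,e^{(t-t')\mathcal L_1}\mathcal L_2\,e^{t'\mathcal L_1}f .$$

The operator $\mathcal L_1$ generates a smooth stochastic flow on a compact manifold [17]. Hence $f_t$ is a singlet with bounded derivatives on any interval $0\le t\le t_0$, and $\partial_tf_t=(\mathcal L_1+\kappa\mathcal L_2)f_t+O(\kappa^2)$. By (14),

$$\frac d{d\tau'}\langle f_{\kappa(\tau-\tau')}\rangle_{\tau'}=O(\kappa^3+\kappa^2e^{-\tau'}).$$

Integrating from $0$ to $\tau$ gives

$$\langle f\rangle_\tau=\langle f_{\kappa\tau}\rangle_0+O(\kappa^2),\qquad\text{uniformly for }\kappa\tau\le t_0 .\tag{24}$$

The transient in (14) therefore affects only the next logarithmic order.

## 6. Necessity of the Memory

We construct a configuration $U^0$ and a smooth singlet $f\ge0$ such that

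$$f(U^0)=\mathcal L_1f(U^0)=0,\qquad \mathcal L_2f(U^0)<0 .\tag{25}$$

Assume the lattice contains four collinear sites, in the order $z_1,z_2,x_1,x_2$, with $|z_1-z_2|>\epsilon$. Let $U^0=1$ everywhere except $U^0_{z_1}=e^{\theta h}$ and $U^0_{z_2}=e^{-\theta h}$, where $h\ne0$ is in the Lie algebra. Put

$$g_1={\rm Re\,tr}\,U_{z_1}^\dagger(U_{x_1}-U_{x_2}),\qquad g_2=N-{\rm Re\,tr}\,U_{x_1}U_{x_2}^\dagger,\qquad f=(g_1+\lambda g_2)^2 .$$

At $U^0$, $g_1$ vanishes, and $g_2$ vanishes together with its gradient. The gradient of $g_1$ is supported at $x_1$ and $x_2$. Moreover $G_Ag_1=0$, because all the $U^0_z$ commute. This gives the two equalities in (25).

As $\mathcal L_2$ is of third order, $\mathcal L_2f(U^0)$ is affine in $\lambda$. Its slope is

$$-\big(T_{AB}[\ell E]g_1\big)\big(:\!G_AG_B\!:g_2\big).$$

The second factor vanishes unless $\{z,z'\}=\{z_1,z_2\}$, and the two orderings contribute equally. For collinear points $E^{ij}=\delta^{ij}/2Z^2$. The slope is therefore a nonzero constant times

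$$(\ell_{x_1}-\ell_{x_2})\,(K_{x_1z_1}-K_{x_2z_1})\cdot(K_{x_1z_2}-K_{x_2z_2})\;\sum_{u,v}\langle u-\tilde u,v-\tilde v\rangle\,{\rm Re\,tr}\,e^{-\theta h}\big([u,v]-[\tilde u,\tilde v]\big).$$

The geometric factor is nonzero. Both factors in the color sum equal $\theta^2\langle{\rm ad}_h^2u,v\rangle+O(\theta^3)$. The sum is thus $\theta^4\,{\rm tr}\,{\rm ad}_h^4+O(\theta^5)$, which is nonzero for small $\theta\neq0$. A suitable $\lambda$ then gives (25).

Suppose a family of probability weights, starting at $U^0$, obeyed the hierarchy with remainder $o(\kappa^2)$, uniformly on some interval $[0,\tau_0]$. Iterating the hierarchy would give

$$\langle f\rangle_\tau=\kappa^2\Big[\tau\mathcal L_2f+\tfrac12\tau^2\mathcal L_1^2f\Big](U^0)+o(\kappa^2).$$

This is negative for small $\tau$ and $\kappa$, contradicting $f\ge0$. So the remainder in (14) cannot be improved to $o(\kappa^2)$ near $\tau=0$.

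Likewise, the generator $\mathcal A$ of any Markov process satisfies $\mathcal Af(U^0)\ge0$. Hence no Markov process of the Wilson lines, even one with jumps, has $\mathcal A=\kappa\mathcal L_1+\kappa^2\mathcal L_2+o(\kappa^2)$ on singlets.

## 7. Conclusions

The classical description of the CGC holds at two loops with a true probability weight. The weight is given explicitly by (13), is exactly gauge covariant, and reproduces the complete next-to-leading logarithmic evolution. The condition $b\ll1$ of [2] acquires a second role: for thin rapidity slices, the two-loop hierarchy is incompatible with positivity.

The results concern singlet observables in the rigid rapidity cutoff scheme of [7,8]. The constants in (14) and (24) depend on the transverse regulators. We have not proved a continuum limit of the process, resummed large collinear logarithms, or treated three loops.

## Appendix: The Collinear Integral

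At fixed $x\neq y$ and $z$, the map $z'\mapsto\zeta_x/\zeta_y$ is a Möbius transformation, and

$$\frac{d^2z'}{Z^4}=\mathcal K\,\frac{d\sigma\,d\varphi}{4(\cosh\sigma-\cos\varphi)^2}.$$

For small $\epsilon$ the cutoff becomes $\sigma^2+\varphi^2>\delta^2$, with $\delta^2=\epsilon^2\mathcal K$. We omit the factor $\mathcal K$ until the end.

Consider first the region $|\sigma|>\delta$. For $\sigma>0$,

$$\int_0^{2\pi}\frac{\cos m\varphi\,d\varphi}{(\cosh\sigma-\cos\varphi)^2}=2\pi e^{-m\sigma}\,\frac{m\sinh\sigma+\cosh\sigma}{\sinh^3\sigma}.$$

The integrals of $h_F$ and $h_G$ over this region are then

$$I_F=4\pi\int_\delta^\infty d\sigma\Big[\frac{\cosh\sigma}{\sinh^3\sigma}-\frac\sigma{\sinh^4\sigma}\Big],\qquad I_G=I_F+4\pi\int_\delta^\infty d\sigma\Big[\frac{3\sigma}{\sinh^2\sigma}-2\sigma(\coth\sigma-1)\Big].$$

Let $J=\int_\delta^\infty\sigma\,d\sigma/\sinh^2\sigma=1-\ln2\delta+o(1)$. Using $(\sinh^{-2})''=4\sinh^{-2}+6\sinh^{-4}$, one finds

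$$I_F=4\pi\big(\tfrac23J-\tfrac19\big),\qquad I_G=4\pi\big(\tfrac{11}3J-\tfrac19-\tfrac{\pi^2}6\big).$$

In the remaining region, $|\sigma|<\delta<(\sigma^2+\varphi^2)^{1/2}$, one may replace $h$ by $a_1\sigma^2+a_2\varphi^2$. The coefficients $(a_1,a_2)$ are $(\frac{20}3,8)$ for $h_G$ and $(\frac23,2)$ for $h_F$. In polar coordinates this region gives $\pi[(a_1+a_2)\ln2+\frac12(a_2-a_1)]$. Altogether, as $\epsilon\to0$,

$$\int_{z'}\frac{h_G}{Z^4}=2\pi\mathcal K\Big[\frac{11}3\ln\frac1{\epsilon^2\mathcal K}+\frac{67}9-\frac{\pi^2}3\Big],\qquad \int_{z'}\frac{h_F}{Z^4}=2\pi\mathcal K\Big[\frac23\ln\frac1{\epsilon^2\mathcal K}+\frac{13}9\Big].$$
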